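# Quaternionic Monge–Ampère integrals and the isoperimetric inequality for projections to quaternionic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that among convex bodies of given volume in $\mathbb H^n$ the Euclidean balls, and only they, minimize the mean volume of the projections to $m$-dimensional quaternionic subspaces, for all $1\le m<n$. The proof rests on integral identities for the Hessian of the support function, one of which involves the quaternionic Monge–Ampère operator.

## 0. Introduction.

A classical isoperimetric inequality says that among convex bodies of given volume, balls have the smallest mean projection to subspaces of a given dimension (see [13]). The purpose of this paper is to show that in $\mathbb H^n$ this remains true if one averages over *quaternionic* subspaces only.

Let $\kappa_d$ be the volume of the unit ball of $\mathbb R^d$. Let $Gr_m(\mathbb H^n)$ be the Grassmannian of right quaternionic subspaces of quaternionic dimension $m$. Unless stated otherwise, integrals over spheres, Grassmannians and compact groups are taken with respect to the invariant probability measures. For a convex body $K\subset\mathbb H^n$ with support function $h_K$ put
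$$v(K)=\frac{\operatorname{vol}K}{\kappa_{4n}},\qquad w(K)=\int_{S^{4n-1}}h_K,\qquad \Phi_m(K)=\frac1{\kappa_{4m}}\int_{Gr_m(\mathbb H^n)}\operatorname{vol}_{4m}(K|E)\,dE,$$
where $K|E$ is the orthogonal projection. All three are equal to $1$ on the unit ball. Our main result is the following.

**Theorem 3.2.1.** *Let $1\le m<n$, and let $K\subset \mathbb H^n$ be a convex body with non-empty interior. Then*
$$\Phi_m(K)\ge v(K)^{m/n},$$
*with equality if and only if $K$ is a Euclidean ball.*

Let us describe where the problem comes from. In the real case Lutwak [10] conjectured an affine invariant strengthening of the classical inequality, which was proved by E. Milman and Yehudayoff [11]. Saroglou and Wannerer [12] extended Busemann's inequalities to complex and quaternionic spaces, and conjectured the corresponding analogue of Lutwak's inequality. Over $\mathbb H$ it reads
$$\int_{Gr_m(\mathbb H^n)}\Big(\frac{\operatorname{vol}_{4m}(K|E)}{\kappa_{4m}}\Big)^{-n}dE\le v(K)^{-m}.\tag{1}$$
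They obtained it for $m=1$ and bodies invariant under right multiplication by unit quaternions. By Jensen's inequality, (1) implies the inequality of Theorem 3.2.1. To our knowledge even this consequence was open for general convex bodies, for every pair $m<n$. We prove it in all cases; we do not prove (1) itself. For related inequalities in complex spaces, for projections of dimensions 2 and 3, see Abardia and Wannerer [1].

**Remark.** The two standard proofs of the real inequality do not apply. Steiner symmetrization relies on reflections in real hyperplanes, and these do not preserve $Gr_m(\mathbb H^n)$. There is also no Brunn–Minkowski inequality for $\Phi_1$. Indeed $\Phi_1(K)=\int h_K^4$ on bodies invariant under unit quaternions, so that $\Phi_1^{1/4}$ is convex there.

We deduce Theorem 3.2.1 from a volume comparison theorem, Theorem 2.3.1. In the smooth case it has the following form.

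**Corollary 2.3.2.** *Let $K\subset\mathbb H^n$, $n\ge2$, be a convex body with smooth boundary of positive curvature. Assume that at every boundary point the second fundamental form, restricted to the maximal quaternionic subspace of the tangent space, has determinant at most $1$. Then $\operatorname{vol}K\ge\kappa_{4n}$, with equality only for unit balls. The assumption holds in particular if the Moore determinant of the quaternionic Levi form is at most $1$.*

The method has a parallel in Alesker's work [2] on the quaternionic Monge–Ampère operator. There the positivity properties of the Moore determinant are combined with an integration by parts identity, and the identity is proved by testing it on flat objects, namely on delta-functions of quaternionic hyperplanes ([2], Lemma 2.1.7). In [3] this operator was applied to support functions in order to construct valuations.

Here we express $\Phi_1$ as the integral of a polynomial in the Hessian of $h_K$, chosen so that each of its terms has a sharp lower bound. The Monge–Ampère operator enters a similar identity of degree two. Both identities are proved by testing them on flat bodies. The theorem of Klain [8] and the dimension count of Bernig [6] and Bernig–Solanes [7] reduce this to a short computation.

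Finally we show that a minimizer of $\Phi_m$ satisfies the above curvature bound almost everywhere. The idea of proving an isoperimetric inequality through a pointwise curvature bound for a minimizer goes back to Almgren [4] and Kleiner [9].

Section 1 contains the linear algebra. In Section 2 we prove the integral identities and the comparison theorem, and in Section 3 the main theorem. One elementary integral is computed in the appendix.

## 1. Linear algebra.

We identify vectors with covectors, and quadratic forms with symmetric operators. The $j$-th elementary symmetric function of the eigenvalues is denoted by $\sigma_j$, and $\Pi_F$ is the orthogonal projection to a subspace $F$. For a form $A\ge0$ and a $k$-vector $\xi$ we write $|\xi|_A^2=\langle(\Lambda^kA)\xi,\xi\rangle$.

### 1.1. Schur complements and random subspaces.

Let $T=V\oplus H$ be an orthogonal decomposition of a Euclidean space. For a quadratic form $A\ge0$ on $T$ put
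$$\rho=A|_V,\qquad B(y)=\inf_{v\in V}A(v+y),\quad y\in H.$$
The form $B$ is the *Schur complement* of $A$.

**1.1.1 Lemma.** *(i) The function $A\mapsto(\det B)^{1/\dim H}$ is monotone and concave. The Schur complement of $A+\varepsilon\,Id$ tends to $B$ as $\varepsilon\downarrow0$.*

*(ii) If $A>0$ then $\det A=\det\rho\cdot\det B$ and $A^{-1}|_H=B^{-1}$.*

*(iii) If $A>0$ and $\xi\in\Lambda^iV\otimes\Lambda^jH$, then $|\xi|_A\ge|\xi|_{\rho\oplus B}$.*

**Proof.** Each $B(y)$ is an infimum of monotone linear functions of $A$. Together with Minkowski's determinant inequality this gives (i).

If $A>0$, completing the square gives a linear map $\lambda:H\to V$ such that $A(v+y)=\rho(v+\lambda y)+B(y)$. This implies (ii). Thus $A$ is the pull-back of $\rho\oplus B$ under the shear $v+y\mapsto v+\lambda y+y$. The shear sends $\xi$ to $\xi$ plus terms of higher degree in $V$. These terms are orthogonal to $\xi$ with respect to $\rho\oplus B$,  and (iii) follows. Q.E.D.

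The next lemma is a form of the determinant inequality of Ball and Barthe (see [5]).

**1.1.2 Lemma.** *Let $C>0$ be a form on a $d$-dimensional Euclidean space. Let $W$ be a random $s$-dimensional subspace with $\mathbb E\,\Pi_W=\frac sd\,Id$. Then*
$$\mathbb E\log\det(C|_W)\ge\tfrac sd\log\det C.$$

**Proof.** Let $e_i$ be an orthonormal eigenbasis of $C$, with eigenvalues $c_i$. Let $p_I$ be the coordinates of a unit $s$-vector of $W$. Then $\det(C|_W)=\sum_Ip_I^2\prod_{i\in I}c_i$, where $\sum_I p_I^2=1$ and $\sum_{I\ni i}p_I^2=|\Pi_We_i|^2$. By concavity of the logarithm,
$$\log\det(C|_W)\ge\sum_i|\Pi_We_i|^2\log c_i.$$
It remains to take the expectation. Q.E.D.

We regard $\mathbb H^n$ as a right vector space and write $i_1,i_2,i_3$ for $i,j,k$. For a unit vector $x\in\mathbb H^n$ we will always use the decomposition
$$T_x:=x^\perp=V_x\oplus H_x,\qquad V_x=x\cdot\operatorname{Im}\mathbb H,\qquad H_x=(x\mathbb H)^\perp.$$
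Thus $H_x$ is the maximal quaternionic subspace of $T_x$. We put
$$r_1=\tfrac13\sigma_1(\rho),\qquad r_2=\tfrac13\sigma_2(\rho).$$

### 1.2. Some polynomials on the quaternionic plane.

In this subsection $n=2$, so that $\dim V_x=3$ and $\dim H_x=4$. Put $v_a=xi_a$. Let $\omega_a\in\Lambda^2H_x$ be given by $\omega_a(y,y')=\langle yi_a,y'\rangle$. The letters $(a,a',a'')$ will denote a cyclic permutation of $(1,2,3)$. Define
$$\Psi=\sum_av_a\wedge\omega_a,\qquad \tau_{ab}=v_{a'}\wedge v_{a''}\wedge\omega_b .$$

**1.2.1 Definition.** For a form $A\ge0$ on $T_x$ put
$$P_{i,j}(A)=\sum_\xi|\xi|_A^2,\qquad U(A)=\sum_y|\Psi\wedge y|_A^2,$$
$$R(A)=\Big|\sum_a\tau_{aa}\Big|_A^2+\sum_{a,b}\Big|\frac{\tau_{ab}+\tau_{ba}}2\Big|_A^2 .$$
Here $\xi$ runs over an orthonormal basis of $\Lambda^iV_x\otimes\Lambda^jH_x$, and $y$ over an orthonormal basis of $H_x$. Finally, let $M(A)$ be the Moore determinant of the quaternionic Hessian $\big(\partial^2u/\partial\bar q_i\partial q_j\big)$ of the function $u(z)=\frac12A(\Pi_{T_x}z)$.

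Recall from [2] that this Hessian is a hyperhermitian matrix whose diagonal entries are the Laplacians along the coordinate lines. It is non-negative definite when $u$ is convex. The Moore determinant of a hyperhermitian $2\times2$ matrix with diagonal entries $a,b$ and off-diagonal entry $q$ is $ab-|q|^2$.

The polynomials $P_{i,j},U,R$ do not change if $(i_1,i_2,i_3)$ is replaced by another positive orthonormal basis of $\operatorname{Im}\mathbb H$. Hence, as functions of the pair $(x,A)$, they are invariant under the group $G=Sp(2)Sp(1)$. The same holds for $M$, by the transformation rules in [2], Subsection 2.1.

By definition $P_{i,j}$ is linear in $\Lambda^{i+j}A$, and $U,R$ are linear in $\Lambda^4A$. The quadratic polynomial $M$ vanishes on forms of rank one. Hence it is a linear combination of the $2\times2$ minors of $A$, that is, it is linear in $\Lambda^2A$.

**1.2.2 Proposition.** *Let $A>0$ and $\beta=(\det B)^{1/4}$. Then*
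$$P_{0,1}\ge4\beta,\qquad P_{0,2}\ge6\beta^2,\qquad M\ge12\,r_1\beta,$$
$$P_{0,4}\ge\beta^4,\qquad P_{1,3}\ge12\,r_1\beta^3,\qquad U\ge12\,r_1\beta^3,\qquad R\ge18\,r_2\beta^2 .$$
*All of these are equalities for $A=Id$.*

**Proof.** We use throughout that $\sigma_j(B)\ge\binom4j\beta^j$.

Let us start with $M$. Choose quaternionic coordinates whose axes are $x\mathbb H$ and $H_x$. The form $A'=A-B\circ\Pi_{H_x}$ is non-negative. Its quaternionic Hessian is therefore non-negative definite, and its first diagonal entry is $\operatorname{tr}\rho$. Passing from $A'$ to $A$ adds $\operatorname{tr}B$ to the second diagonal entry and changes nothing else. Hence
$$M(A)=M(A')+\operatorname{tr}\rho\cdot\operatorname{tr}B\ge12\,r_1\beta.$$

In the other inequalities we may replace $A$ by $\rho\oplus B$, by Lemma 1.1.1(iii). After rotating the triple $(i_a)$ we may also assume that $\rho$ is diagonal in the basis $(v_a)$, with entries $\rho_a$. Then $P_{i,j}=\sigma_i(\rho)\sigma_j(B)$, which settles the four inequalities for the $P_{i,j}$.

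For fixed $a$ the 3-vectors $\omega_a\wedge y$ form an orthonormal basis of $\Lambda^3H_x$. Hence $U=\sigma_1(\rho)\sigma_3(B)$.

Finally, every bivector of a four-dimensional Euclidean space satisfies $|\omega|^2\ge|\omega\wedge\omega|$. Thus $|\omega_b|_B^2\ge|\omega_b\wedge\omega_b|_B=2\beta^2$. The 4-vectors $\tau_{ab}$ with different first indices are orthogonal, and $|\tau_{ab}|^2_{\rho\oplus B}\ge2\rho_{a'}\rho_{a''}\beta^2$. So each of the following three parts of $R$ is at least $2\sigma_2(\rho)\beta^2=6r_2\beta^2$: the first term, the sum over $a=b$, and the sum over $a\neq b$. Q.E.D.

## 2. Integral identities and volume comparison.

For a convex body $K$ let $A_K(x)$ be the restriction to $T_x$ of the Hessian of $h_K$ at the unit vector $x$. By Aleksandrov's theorem on second derivatives of convex functions it is defined for almost every $x$. We denote its Schur complement by $B_K(x)$.

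We call $K$ *smooth* if $h_K$ is $C^\infty$ outside the origin and $A_K>0$. For smooth $K\subset\mathbb H^n$ the usual formula for the volume [13], applied to $K$ and to its projections, gives
$$v(K)=\int_{S^{4n-1}}h_K\det A_K,\qquad \Phi_1(K)=\int_{S^{4n-1}}h_K\det\rho.\tag{2}$$

### 2.1. Testing on flat bodies.

Let $\mathrm{Val}_k^G$ be the space of continuous, translation invariant, $k$-homogeneous, $G$-invariant valuations on $\mathbb H^2$. They are even, since $-Id\in G$. On the bodies contained in a real $k$-plane $F$, such a valuation $\phi$ is a multiple $\mathrm{Kl}_\phi(F)\cdot\operatorname{vol}_k$ of the volume. The function $\mathrm{Kl}_\phi$ is called the Klain function of $\phi$. We will use two known results.

**2.1.1 Theorem** (Klain [8]). *An even, continuous, translation invariant, $k$-homogeneous valuation is determined by its Klain function.*

**2.1.2 Theorem** (Bernig [6]; see also [7]). *For $G=Sp(2)Sp(1)$ and $k=1,2,4$ the dimension of $\mathrm{Val}^G_k$ is equal to $1,2,5$ respectively.*

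Let $Q$ be one of the polynomials of Definition 1.2.1, of degree $k$. For a real $k$-plane $F$ put
$$\widehat Q(F)=\int_{S(F^\perp)}Q_x(\Pi_F)\,dx,$$
where $S(F^\perp)$ is the unit sphere of $F^\perp$.

**2.1.3 Lemma.** *The functional $K\mapsto\int_{S^7}Q(A_K)$ extends from smooth bodies to an element of $\mathrm{Val}_k^G$. Its Klain function is $c_k\widehat Q$, where $c_k\ne0$ depends on $k$ only.*

**Proof.** Write $Q_x(A)$ as a linear combination of expressions $\langle(\Lambda^kA)\xi,\eta\rangle$ with $\xi,\eta\in\Lambda^kT_x$. To such an expression associate the 7-form $\xi(dz)\wedge(*\eta)(dx)$ at the point $(z,x)\in\mathbb H^2\times S^7$, where $*$ is the Hodge star of the sphere. In this way $Q$ defines a smooth translation invariant form.

The normal cycle of a smooth body is the graph of $z=\nabla h_K(x)$, and $dz=A_K\,dx$ on it. So our functional is a constant multiple of the integral of this form over the normal cycle. Such integrals are continuous valuations (see [6], Section 2). If $K\subset F$, then only the part $K\times S(F^\perp)$ of the normal cycle contributes. This gives the formula for the Klain function. Q.E.D.

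To compute $\widehat Q$ we will use two formulas. Let $F\subset T_x$ be a $k$-plane, and let $\Gamma$ be the $3\times3$ matrix with entries $\langle\Pi_Fv_a,v_b\rangle$. Computing the determinant of $(\alpha\Pi_{V_x}+\Pi_{H_x})|_F$ in two ways, we get
$$\sum_iP_{i,k-i}(\Pi_F)\,\alpha^i=\det\big(Id+(\alpha-1)\Gamma\big).\tag{3}$$
Next let $\Omega_a(z,z')=\langle zi_a,z'\rangle$ be the three constant 2-forms on $\mathbb H^2$. On $T_x$ one has $\omega_a=\Omega_a+v_{a'}\wedge v_{a''}$. Hence
$$\tau_{ab}=v_{a'}\wedge v_{a''}\wedge\Omega_b,\qquad\Psi=\sum_av_a\wedge\Omega_a+3\,v_1\wedge v_2\wedge v_3 .\tag{4}$$
Note also that for $A=\Pi_F$ the number $|\xi|^2_A$ is the square of the value of the $k$-form $\xi$ on an orthonormal basis of $F$.

### 2.2. The identities.

**2.2.1 Theorem.** *For every smooth convex body $K\subset\mathbb H^2$,*

*(i)* $\displaystyle\quad w(K)=\int_{S^7}r_1=\frac14\int_{S^7}P_{0,1}$,

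*(ii)* $\displaystyle\quad\int_{S^7}r_2=\int_{S^7}\Big(\frac19P_{0,2}+\frac1{36}M\Big)$,

*(iii)* $\displaystyle\quad\Phi_1(K)=\frac1{60}\int_{S^7}\big(6P_{0,4}+2P_{1,3}+U+R\big)$.

*All the integrands are evaluated at $A_K$.*

**Proof.** Note that $3r_1=P_{1,0}$ and $3r_2=P_{2,0}$. The three expressions in (i) belong to the one-dimensional space $\mathrm{Val}_1^G$, and they agree on the unit ball. This proves (i).

Let us prove (ii). We test it on the planes $F'=\mathbb C\oplus0$ and $F''=\mathbb R\oplus\mathbb R$. In both cases $x=(p,q)$ runs over a 5-dimensional sphere.

For $F'$ we have $p\in\operatorname{span}(j,k)$, and the eigenvalues of $\Gamma$ are $|p|^2,|p|^2,0$. By (3), $P_{2,0}=|p|^4$ and $P_{0,2}=(1-|p|^2)^2$. The quaternionic Hessian is $\operatorname{diag}(2,0)$.

For $F''$ we have $p,q\in\operatorname{Im}\mathbb H=\mathbb R^3$ and $\Gamma=pp^t+qq^t$. By (3), $P_{2,0}=P_{0,2}=|p\times q|^2$. The quaternionic Hessian is the identity matrix.

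Averaging over $x$ we obtain

| | $\widehat P_{2,0}$ | $\widehat P_{0,2}$ | $\widehat M$ |
|---|---|---|---|
| $F'$ | $1/6$ | $1/2$ | $0$ |
| $F''$ | $1/8$ | $1/8$ | $1$ |

The last two columns are linearly independent. So the corresponding valuations form a basis of the two-dimensional space $\mathrm{Val}_2^G$, and an element of this space is determined by the values of its Klain function at $F'$ and $F''$. The table gives $\widehat P_{2,0}=\frac13\widehat P_{0,2}+\frac1{12}\widehat M$ at both planes. This proves (ii).

Let us prove (iii). We test it on $\mathbb C^2\subset\mathbb H^2$, and on the planes $F_\vartheta$, $0<\vartheta<\pi$, with orthonormal basis
$$f_0=(c,s),\qquad f_a=(i_a,0),\quad a=1,2,3,$$
where $c=\cos\vartheta$ and $s=\sin\vartheta$. These are special cases of the normal forms in [7]. Put $t=s^2$.

*Case 1: $F=F_\vartheta$.* A unit vector orthogonal to $F$ has the form $x=(-s\eta_0,\ c\eta_0+\eta')$, where $\eta_0\in\mathbb R$, $\eta'\in\operatorname{Im}\mathbb H$ and $\eta_0^2+|\eta'|^2=1$. Put $u=\eta_0^2$. The mean values of $u$ and $u^2$ over $S^3$ are $1/4$ and $1/8$.

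Conjugations by unit quaternions belong to $G$ and preserve $F$. So we may assume that $\eta'=\eta_1i_1$, where $\eta_1^2=1-u$. Write $f^{01}=f_0\wedge f_1$ and so on. The restrictions to $F$ are
$$v_1=-s(\eta_0f^1+\eta_1f^0),\qquad v_2=-s\eta_0f^2,\qquad v_3=-s\eta_0f^3,\qquad \Omega_a=cf^{0a}-f^{a'a''}.$$
Hence $\Gamma=\operatorname{diag}(t,tu,tu)$, and (3) gives the $P_{i,j}$.

By (4), the values of the $\tau_{ab}$ on $(f_0,f_1,f_2,f_3)$ are
$$\tau_{aa}=tcu,\qquad \tau_{23}=-\tau_{32}=t\eta_0\eta_1,$$
and the others vanish. Thus $R=12t^2c^2u^2$. Again by (4),
$$\Psi|_F=s\big(3\eta_0(1-tu)f^{123}+\eta_1(1-3tu)f^{023}\big).$$
Therefore, on $F$,
$$\Psi\wedge v_1=2t\eta_0\eta_1f^{0123},\qquad \Psi\wedge v_2=\Psi\wedge v_3=0.$$
The vectors $v_a$ and $y$ together form an orthonormal basis of $T_x$. Hence $U=\big|\Psi|_F\big|^2-4t^2u(1-u)$. We obtain the following table.

| $Q$ | $Q_x(\Pi_F)$ | $\widehat Q(F_\vartheta)$ |
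|---|---|---|
| $P_{0,4}$ | $(1-t)(1-tu)^2$ | $1-\frac32t+\frac58t^2-\frac18t^3$ |
| $P_{1,3}$ | $t(1-tu)^2+2tu(1-t)(1-tu)$ | $\frac32t-\frac54t^2+\frac38t^3$ |
| $U$ | $t(1+8u)-t^2(10u+8u^2)+9t^3u^2$ | $3t-\frac72t^2+\frac98t^3$ |
| $P_{3,1}$ | $t^3u^2$ | $\frac18t^3$ |
| $R$ | $12t^2(1-t)u^2$ | $\frac32t^2-\frac32t^3$ |

*Case 2: $F=\mathbb C^2$.* If $x\perp F$ then $v_1\perp F$, while $v_2$ and $v_3$ span a complex line in $F$. So $\Gamma=\operatorname{diag}(0,1,1)$, and $P_{0,4}=P_{1,3}=P_{3,1}=0$ by (3). The restriction of $\Omega_1$ to $F$ is the Kähler form, and those of $\Omega_2,\Omega_3$ vanish. By (4), $\Psi|_F=0$, $\tau_{11}=\pm1$, and the other $\tau_{ab}$ vanish on $F$. Thus $\widehat U=0$ and $\widehat R=2$.

The first four polynomials in the last column of the table are linearly independent. The corresponding functions $\widehat Q$ vanish at $\mathbb C^2$, while $\widehat R$ does not. Hence our five valuations form a basis of the five-dimensional space $\mathrm{Val}_4^G$. Moreover an element of this space is determined by the values of its Klain function at $\mathbb C^2$ and at the $F_\vartheta$.

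For $Q=6P_{0,4}+2P_{1,3}+U+R$ we find
$$\widehat Q(F_\vartheta)=6-3t-\tfrac34t^2-\tfrac38t^3,\qquad\widehat Q(\mathbb C^2)=2 .$$
On the other hand $\Phi_1\in\mathrm{Val}_4^G$, and its Klain function is $J/\kappa_4$, where
$$J(F)=\int_{Gr_1(\mathbb H^2)}|\cos(F,L)|\,dL .$$
Here $|\cos(F,L)|$ is the Jacobian of the orthogonal projection from $F$ to $L$. It is shown in the appendix that
$$J(F_\vartheta)=\tfrac1{20}\big(6-3t-\tfrac34t^2-\tfrac38t^3\big),\qquad J(\mathbb C^2)=\tfrac1{10}.\tag{5}$$
Thus $\widehat Q=20J$ on all the test planes, and $\Phi_1$ is proportional to $\int Q(A_K)$. For the unit ball $A_K=Id$, and $Q(Id)=6+24+12+18=60$ by Proposition 1.2.2. This determines the constant. Q.E.D.

### 2.3. The comparison theorem.

**2.3.1 Theorem.** *Let $K\subset\mathbb H^n$, $n\ge2$, be a convex body such that $\det B_K(x)\ge1$ for almost every $x\in S^{4n-1}$. Then*
$$w(K)\ge1\qquad\text{and}\qquad v(K)\ge\Phi_1(K)\ge\frac{3+7w(K)}{10}.\tag{6}$$
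*In particular $v(K)\ge1$, with equality only if $K$ is a ball of radius $1$.*

**Proof.** Let us first assume that $K$ is smooth. We may suppose that $0\in K$, so that $h_K\ge0$. Since $\det A_K=\det\rho\cdot\det B_K\ge\det\rho$, formulas (2) give $v(K)\ge\Phi_1(K)$.

Let $W\in Gr_2(\mathbb H^n)$. The projection $K|W$ is a smooth body in $W$ with support function $h_K|_W$. For a unit vector $x\in W$ we have $W\cap T_x=V_x\oplus\ell$, where $\ell\subset H_x$ is a quaternionic line. So the body $K|W$ has at $x$ the same form $\rho$ as $K$, and its Schur complement is $B_K(x)|_\ell$. Put
$$\beta(x,\ell)=\det\big(B_K(x)|_\ell\big)^{1/4}.$$

If $W$ and $x\in W$ are chosen uniformly, then $x$ is uniform in $S^{4n-1}$, and given $x$ the line $\ell$ is uniform in $H_x$. The group $Sp(n-1)$ is transitive on the unit sphere of $H_x$, so Lemma 1.1.2 applies to $\ell$. It gives $\mathbb E_\ell\log\beta\ge0$. By Jensen's inequality,
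$$\mathbb E_\ell\,\beta^j\ge1\qquad\text{for all }x\text{ and all }j\ge1.$$

The averages over $W$ of $w(K|W)$ and $\Phi_1(K|W)$ are $w(K)$ and $\Phi_1(K)$. Let us apply Theorem 2.2.1 and Proposition 1.2.2 to $K|W$, and average over $W$. Note that $r_1$ and $r_2$ do not depend on $\ell$. With all integrals taken over $S^{4n-1}$, we get successively
$$w(K)=\int r_1\ \ge\int\mathbb E_\ell\,\beta\ \ge1,$$
$$\int r_2\ \ge\int\mathbb E_\ell\,\frac{2\beta^2+r_1\beta}3\ \ge\frac{2+w(K)}3,$$
$$\Phi_1(K)\ \ge\int\mathbb E_\ell\,\frac{\beta^4+6r_1\beta^3+3r_2\beta^2}{10}\ \ge\frac{1+6w(K)+3\int r_2}{10}\ \ge\frac{3+7w(K)}{10}.$$
This proves (6) for smooth bodies.

Now let $K$ be arbitrary. Let $\chi$ be a smooth probability density on $Sp(n)$, and put
$$h_\chi(x)=\int\chi(g)\,h_K(g^{-1}x)\,dg.$$
This is a support function. It is $C^\infty$ outside the origin, because $Sp(n)$ is transitive on the sphere. Second differences of a convex function are non-negative, so Fatou's lemma gives
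$$D^2h_\chi(x)|_{T_x}\ \ge\int\chi(g)\,gA_K(g^{-1}x)g^{-1}\,dg .$$
The group $Sp(n)$ preserves the decompositions $T_x=V_x\oplus H_x$. Hence, by Lemma 1.1.1(i), the Schur complement of the left hand side has determinant at least $1$.

Therefore $h_\chi+\varepsilon|x|$ is the support function of a smooth body which satisfies our assumption. These bodies converge to $K$ when $\varepsilon\to0$ and $\chi$ concentrates at the identity. So (6) follows by continuity.

If $v(K)=1$ then (6) forces $w(K)=1$. This is the case of equality in Urysohn's inequality $w\ge v^{1/4n}$. Hence $K$ is a ball (see [13]). Q.E.D.

For smooth $K$ the second fundamental form $II$ at the point with outer normal $x$ is $A_K(x)^{-1}$. By the quaternionic Levi form we mean the hyperhermitian form on $H_x$ whose quadratic form is
$$\mathcal L(y)=\tfrac14\big(II(y)+II(yi)+II(yj)+II(yk)\big).$$

**2.3.2 Corollary.** *Let $K\subset\mathbb H^n$, $n\ge2$, be a smooth convex body with $\det(II|_{H_x})\le1$ for all $x$. Then $\operatorname{vol}K\ge\kappa_{4n}$, with equality only for unit balls. The assumption holds if the Moore determinant of $\mathcal L$ is everywhere at most $1$.*

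**Proof.** By Lemma 1.1.1(ii), $II|_{H_x}=B_K(x)^{-1}$, so Theorem 2.3.1 applies. By concavity of $\log\det$, the determinant of $II|_{H_x}$ does not exceed the real determinant of $\mathcal L$. The latter is the fourth power of the Moore determinant ([2], Theorem 1.1.8). Q.E.D.

## 3. The isoperimetric inequality.

In this section $1\le m<n$. We put $N=4n$ and $k=4m$.

### 3.1. Minimizers.

**3.1.1 Lemma.** *The quotient $\Phi_m/v^{m/n}$ attains its minimum on the set of convex bodies with non-empty interior, and this minimum is positive.*

**Proof.** Let $F$ be a real $k$-plane and let $E\in Gr_m(\mathbb H^n)$. Consider the triples $(g,y,z)\in Sp(n)\times S(E^\perp)\times S(F)$ with $gy=z$. They form a manifold of dimension
$$\dim Sp(n)+(N-k-1)+(k-1)-(N-1)=\dim Sp(n)-1.$$
Hence $F\cap gE^\perp=0$ for almost every $g$. It follows that $\int|\cos(F,E)|\,dE>0$. By compactness this integral is bounded below by a positive constant independent of $F$.

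Assume that $v(K)=1$ and $\Phi_m(K)\le C$. By John's theorem, $K$ contains a rectangular box with edges $a_1\ge\dots\ge a_N$, and is contained in a homothetic box of bounded ratio. Thus $a_1\cdots a_N$ is bounded below. Projecting the largest $k$-dimensional face of the box, we see that $a_1\cdots a_k$ is bounded above, and that $\Phi_m(K)$ is bounded below by a positive constant.

It follows that $a_k$ is bounded below, and therefore $a_1$ is bounded above. It remains to apply the Blaschke selection theorem. Q.E.D.

Since $\Phi_m$ and $v$ have different degrees of homogeneity, a minimizer can be rescaled so that $\Phi_m(K)=v(K)$. The next proposition makes no regularity assumption.

**3.1.2 Proposition.** *Let $K$ minimize $\Phi_m/v^{m/n}$, and let $\Phi_m(K)=v(K)$. Then $\det B_K(x)\ge1$ at every point $x$ at which $h_K$ is twice differentiable.*

**Proof.** Let $x_0$ be such a point. After a translation we may assume that $\nabla h_K(x_0)=0$. Then $0\in K$, and
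$$h_K(x_0+y)=\tfrac12A_K(x_0)(y)+o(|y|^2),\qquad y\in T_{x_0}.$$
Fix $\varepsilon>0$ and put $A_\varepsilon=A_K(x_0)+\varepsilon\,Id$. We will cut $K$ near the origin by a paraboloid whose form of curvature radii at the vertex is $A_\varepsilon$.

*Step 1: the cut.* On the half-space $\langle x,x_0\rangle>0$ define the 1-homogeneous convex function
$$\psi(sx_0+y)=\frac{A_\varepsilon(y)}{2s},\qquad s>0,\ y\in T_{x_0}.$$
For unit vectors $x$ put $A_\psi(x)=D^2\psi(x)|_{T_x}$. This form is positive definite, and $A_\psi(x_0)=A_\varepsilon$. Choose $\delta>0$ so that
$$\psi(x_0+y)-h_K(x_0+y)\ge\tfrac\varepsilon4|y|^2\qquad\text{for }|y|\le\delta.\tag{7}$$
Let $\mathcal U$ be the spherical cap formed by the directions of the vectors $x_0+y$ with $|y|<\delta$. Define the convex function
$$\varphi(z)=\max_{|y|\le\delta}\big(\langle z,x_0+y\rangle-\psi(x_0+y)\big).$$
By (7), $\varphi\le0$ on $K$. Also $\varphi(0)=0$. For $0<\tau<\varepsilon\delta^2/4$ put
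$$K_\tau=\{z\in K:\varphi(z)\le-\tau\}.$$

For $x\in\mathcal U$ and $t\in\mathbb R$ let $Z(x,t)=\nabla\psi(x)-tx_0$. The function maximized in the definition of $\varphi$ is strictly concave in $y$. For $z=Z(x,t)$ its maximum is attained at the $y$ corresponding to $x$, and it equals $-t$. In particular $Z$ is injective.

Conversely, let $z\in K$ and $\varphi(z)=-t>-\tau$. By (7) the maximizing $y$ satisfies $|y|^2\le4t/\varepsilon<\delta^2$. So it is an interior critical point, and $z=Z(x,t)$ for the corresponding $x$. Thus $Z$ maps the set
$$D_\tau=\{(x,t)\in\mathcal U\times[0,\tau):Z(x,t)\in K\}$$
bijectively onto $K\setminus K_\tau$. Moreover the points $x$ occurring in $D_\tau$ tend to $x_0$ uniformly as $\tau\to0$.

The Jacobian of $Z$ is $\langle x,x_0\rangle\det A_\psi(x)$. Recalling that $dx$ is the probability measure on the sphere, we get
$$v(K)-v(K_\tau)=N\int_{D_\tau}\langle x,x_0\rangle\det A_\psi(x)\,dx\,dt .\tag{8}$$
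This number is positive, since $K$ has non-empty interior and $\varphi>-\tau$ near the origin. It tends to $0$ with $\tau$.

*Step 2: the projections.* Let $E\in Gr_m(\mathbb H^n)$ meet $\mathcal U$. Define $\varphi_E$ in the same way as $\varphi$, but with the additional constraint $x_0+y\in E$. Then $\varphi_E(\Pi_Ez)=\varphi_E(z)\le\varphi(z)$. Hence $\varphi_E\le-\tau$ on $K_\tau|E$.

For $x\in\mathcal U\cap E$ we have $\varphi_E(\Pi_EZ(x,t))=-t$, and the unique maximizer corresponds to $x$. So $\Pi_EZ$ maps $\{(x,t)\in D_\tau:x\in E\}$ injectively into $(K|E)\setminus(K_\tau|E)$. Its Jacobian is $\langle x,x_0\rangle\det\big(A_\psi(x)|_{E\cap T_x}\big)$. Averaging over $E$ we obtain
$$\Phi_m(K)-\Phi_m(K_\tau)\ge k\int_{D_\tau}\langle x,x_0\rangle\ \mathbb E_{E\ni x}\det\big(A_\psi(x)|_{E\cap T_x}\big)\,dx\,dt,\tag{9}$$
where $\mathbb E_{E\ni x}$ is the average over the quaternionic $m$-planes containing $x$.

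*Step 3: minimality.* We have $\Phi_m(K_\tau)\ge\Phi_m(K)\big(v(K_\tau)/v(K)\big)^{k/N}$. Since $\Phi_m(K)=v(K)$, this gives
$$\Phi_m(K)-\Phi_m(K_\tau)\le\Big(\frac kN+o(1)\Big)\big(v(K)-v(K_\tau)\big),\qquad\tau\to0.$$
Substituting (8) and (9), and letting $\tau\to0$, we conclude that
$$\mathbb E_{E\ni x_0}\ \frac{\det(A_\varepsilon|_{E\cap T_{x_0}})}{\det A_\varepsilon}\le1 .$$

By Jacobi's identity for complementary minors, the quotient here equals $\det(A_\varepsilon^{-1}|_{E^\perp})$. Now $E^\perp$ is a uniformly distributed quaternionic subspace of $H_{x_0}$ of dimension $n-m$. On $H_{x_0}$ the form $A_\varepsilon^{-1}$ coincides with $B_\varepsilon^{-1}$, where $B_\varepsilon$ is the Schur complement of $A_\varepsilon$. Lemma 1.1.2 and Jensen's inequality give
$$1\ge\mathbb E\det\big(B_\varepsilon^{-1}|_{E^\perp}\big)\ge(\det B_\varepsilon)^{-\frac{n-m}{n-1}} .$$
Thus $\det B_\varepsilon\ge1$. It remains to let $\varepsilon\to0$ and use Lemma 1.1.1(i). Q.E.D.

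### 3.2. The main result.

**3.2.1 Theorem.** *Let $1\le m<n$, and let $K\subset \mathbb H^n$ be a convex body with non-empty interior. Then $\Phi_m(K)\ge v(K)^{m/n}$, with equality if and only if $K$ is a Euclidean ball.*

**Proof.** By Lemma 3.1.1 the quotient $\Phi_m/v^{m/n}$ has a minimizer. Let $K_0$ be any minimizer, rescaled so that $\Phi_m(K_0)=v(K_0)$. By Proposition 3.1.2 it satisfies the assumption of Theorem 2.3.1. Hence $v(K_0)\ge1$, and
$$\frac{\Phi_m(K_0)}{v(K_0)^{m/n}}=v(K_0)^{1-m/n}\ge1 .$$
For balls the quotient is equal to $1$. So its minimum is $1$, and $v(K_0)=1$. By the equality case of Theorem 2.3.1, $K_0$ is a ball. Q.E.D.

## Appendix.

Here we prove formulas (5). For a unit vector $x\in\mathbb H^2$, the number $|\cos(F,x\mathbb H)|$ is the absolute value of the determinant of the map $\mathbb H\to F$, $q\mapsto\Pi_F(xq)$.

Let $F=\mathbb C^2$. Write $x=z+z'j$ with $z,z'\in\mathbb C^2$. The vectors $x,xi,xj,xk$ project to $z,zi,-z',z'i$. So the Jacobian is $|z_1z'_2-z_2z'_1|^2$. Its mean value over the unit sphere of $\mathbb C^4$ is $\frac2{4\cdot5}=\frac1{10}$.

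Let $F=F_\vartheta$. The determinant is homogeneous of degree 4 in $x$. So we may take $x=(a,b)$ to be a standard Gaussian vector in $\mathbb R^8$, and divide by $\mathbb E|x|^4=80$. Our map is
$$q\mapsto\big(\operatorname{Im}(aq),\ c\operatorname{Re}(aq)+s\operatorname{Re}(bq)\big).$$
Taking $aq$ as a new variable, we see that its Jacobian is $|a|^4\,|c+s\operatorname{Re}(ba^{-1})|$. Hence
$$80\,J(F_\vartheta)=\mathcal G(c,s):=\mathbb E\ r^3|cr+s\gamma| .$$
Here $r=|a|$ has density $\frac12r^3e^{-r^2/2}$, and $\gamma=\operatorname{Re}(b\bar a)/|a|$ is a standard normal variable independent of $r$.

For $s>0$ and $c^2+s^2=1$ we have
$$\frac{\partial^2\mathcal G}{\partial c^2}=\frac2{s\sqrt{2\pi}}\ \mathbb E\ r^5e^{-c^2r^2/2s^2}=\frac1{s\sqrt{2\pi}}\int_0^\infty r^8e^{-r^2/2s^2}\,dr=\frac{105}2s^8 .$$
Put $g(\vartheta)=\mathcal G(\cos\vartheta,\sin\vartheta)$. Since $\mathcal G$ is 1-homogeneous, the left hand side equals $s^2(g''+g)$. Thus
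$$g''+g=\tfrac{105}2\sin^6\vartheta\qquad\text{on }(0,\pi).$$
Moreover $g'(\pi/2)=0$, because $\mathcal G$ is even in $c$, and $g(\pi/2)=\mathbb Er^3\cdot\mathbb E|\gamma|=\frac{15}2$. The function
$$24-12\sin^2\vartheta-3\sin^4\vartheta-\tfrac32\sin^6\vartheta$$
solves the same initial value problem, so it is equal to $g$. Dividing by $80$ we get (5). Q.E.D.
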